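\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emps}{\varnothing}
\newcommand{\R}{\mathbb R}
\newcommand{\sn}{S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\balpha}{\pmb{\alpha}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Lm}{\mathcal L}

\numberwithin{equation}{section}

\begin{document}

\title{Sharp Uniqueness for the Gauss Image Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

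\begin{abstract}
We show that, for every finite Borel measure $\lambda$ on $\sn$, two convex bodies $K$ and $L$ have the same Gauss Image Measure if and only if their reverse radial Gauss Image maps agree at $\lambda$-almost every point. The Gauss Image Measures are not assumed to be additive. We then determine when this forces $K^*$ and $L^*$ to be dilates on a connected subset $D$ of the support of $\lambda$, answering questions of Semenov and Bertrand. It always does if $n\le3$. It does for $n=4$ if $D$ has $\sigma$-finite $\frac54$-dimensional Hausdorff measure, and for $n\geq5$ if $D$ has $\sigma$-finite length. Both exponents are optimal, and for every $n\geq4$ uniqueness fails for a measure with smooth density and connected support. We also show that uniqueness in this form is false for general submeasures, and prove a substitute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

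Aleksandrov \cite{Aleks} characterized the integral curvatures of convex bodies and proved that a body is determined by its integral curvature up to a dilation. B\"or\"oczky, Lutwak, Yang, Zhang and Zhao \cite{GIP} replaced the spherical Lebesgue measure in his problem by a measure or submeasure $\lambda$. For a body $K$ in the class $\kno$ of convex bodies in $\R^n$ with the origin in their interior, they defined \textit{the Gauss Image Measure} $\lambda(K,\omega)=\lambda(\balpha_K(\omega))$. Here $\balpha_K(\omega)$ is the set of outer unit normals at the boundary points whose directions lie in $\omega$.

\smallskip
\noindent\textbf{The Gauss Image Problem.} \textit{Given $\lambda$ and $\mu$, decide whether $\mu=\lambda(K,\cdot)$ for some $K\in\kno$, and describe how far $K$ is determined by this equation.}
\smallskip

For absolutely continuous $\lambda$, existence was proved in \cite{GIP} under the Aleksandrov condition, together with uniqueness up to a dilation when $\lambda$ is positive on open sets. Bertrand \cite{Bertrand} obtained existence under the weak Aleksandrov condition, using the optimal transport approach of \cite{Oliker,Bertrand16}. The discrete problem was studied by Semenov \cite{Discrete}.

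The most general treatment of uniqueness is due to Semenov \cite{Semenov}. His main theorem assumes that $\lambda(K,\cdot)=\lambda(L,\cdot)$ \emph{is a finite Borel measure}, and concludes that
\begin{equation}\label{symdiff}
\lambda\big(\balpha_K(\omega)\triangle\balpha_L(\omega)\big)=0\quad\text{for all Borel sets }\omega.
\end{equation}
A shorter proof for absolutely continuous $\lambda$ is in \cite{Bertrand}. From \eqref{symdiff} Semenov deduces that the polar bodies $K^*$ and $L^*$ are dilates on each rectifiably path connected subset of the support $\spt\lambda$. In other words, the ratio $h_K/h_L$ of the support functions is constant there. He asks whether connectedness is enough. Bertrand repeats the question for absolutely continuous measures and suggests that the answer may depend on the dimension. For Kantorovich potentials the situation is the same. Ford \cite{Ford} proved uniqueness for rectifiably connected supports, going beyond the full-dimensional supports treated in \cite{SHM}, and left the connected case open.

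\medskip

Our first result removes the additivity assumption. That assumption is a real restriction: it fails as soon as $\lambda$ has an atom at the normal of a facet of $K$. Throughout, $n\geq 2$. We call a submeasure \textit{strictly monotone} if $\lambda(A)<\lambda(A')$ whenever $A\subset A'$ and $\lambda(A'\setminus A)>0$. Every finite measure has this property.

\begin{thm}\label{main}
Let $K,L\in\kno$, and let $\lambda$ be a finite Borel measure on $\sn$ or, more generally, a strictly monotone submeasure. Then
\[
\lambda(K,\cdot)\le\lambda(L,\cdot)\quad\Longleftrightarrow\quad\balpha_{K^*}(v)\subset\balpha_{L^*}(v)\ \text{ for $\lambda$-almost every }v.
\]
In particular, $\lambda(K,\cdot)=\lambda(L,\cdot)$ if and only if $\balpha_{K^*}(v)=\balpha_{L^*}(v)$ for $\lambda$-almost every $v$, and in that case \eqref{symdiff} holds.
\end{thm}

The next two theorems settle the question about connected sets in every dimension. Write $\Hm^s$ for the $s$-dimensional Hausdorff measure and put
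\begin{equation}\label{sn}
s_2=1,\qquad s_3=2,\qquad s_4=\frac54,\qquad s_n=1\quad(n\geq5).
\end{equation}
For $n\le3$ the whole sphere has finite $\Hm^{s_n}$ measure.

\begin{thm}\label{connected}
Let $\lambda$ be as in Theorem \ref{main} and suppose that $\lambda(K,\cdot)=\lambda(L,\cdot)$. Then $h_K/h_L$ is constant on every connected set $D\subset\spt\lambda$ of $\sigma$-finite $\Hm^{s_n}$ measure. In particular, if $n\le3$, then $K^*$ and $L^*$ are dilates on every connected component of $\spt\lambda$.
\end{thm}

\begin{thm}\label{sharp}
Let $n\geq4$. There are $C^1$ strictly convex bodies $K,L\in\kno$ and an arc $D\subset\sn$ of Hausdorff dimension $s_n$ such that $h_K/h_L$ is not constant on $D$, and yet $\lambda(K,\cdot)=\lambda(L,\cdot)$ for
\begin{enumerate}
\item every finite Borel measure $\lambda$ with support $D$;
\item some measure $\lambda$ with a $C^\infty$ density whose support is connected and contains $D$.
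\end{enumerate}
\end{thm}

Thus the least Hausdorff dimension of a connected support on which uniqueness fails is $5/4$ in $\R^4$ and $1$ in all higher dimensions, while in $\R^2$ and $\R^3$ there is no such support. A rectifiable path has finite $\Hm^1$ measure, so Theorem \ref{connected} contains Semenov's dilation theorem for measures.

The results of \cite{Semenov} are stated for arbitrary submeasures. In that generality they need a correction, because the proof of \cite[Lemma 5.8]{Semenov} uses strict monotonicity. Under the exact hypotheses of that paper, what remains true is a statement about the support of the Gauss Image Measure.

\begin{thm}\label{sub}
\leavevmode
\begin{enumerate}
\item For every $n\ge 2$ there are polytopes $K,L\in\kno$ and a submeasure $\lambda$ with support $\sn$ such that $\lambda(K,\cdot)=\lambda(L,\cdot)$ is a finite Borel measure, but \eqref{symdiff} fails and $K$ is not a dilate of $L$.
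\item Let $\lambda$ be any submeasure, and suppose that $\mu=\lambda(K,\cdot)=\lambda(L,\cdot)$ is a finite Borel measure. Then $\balpha_K(u)\cap\balpha_L(u)\neq\emps$ for all $u\in\spt\mu$. The ratio $\rho_K/\rho_L$ of the radial functions is constant on every connected subset of $\spt\mu$ of $\sigma$-finite $\Hm^{s_n}$ measure.
\end{enumerate}
\end{thm}

We now comment on the proofs and their sources. Theorem \ref{main} comes from Aleksandrov's idea of comparing two bodies on the set where one radial function exceeds the other, as used in \cite[Lemma 3.8]{GIP} and \cite[Lemma 5.8]{Semenov}. We apply it to all dilates at once, which makes a deformation of $K$ into $L$ unnecessary.

Theorem \ref{connected} rests on a Sard theorem for the set where two convex functions share a subgradient. In two variables, Sard's theorem for differences of convex functions is due to Landis \cite{Landis}, with a complete proof by Pavlica and Zaj\'{\i}\v cek \cite{PZ}; see also \cite{BKK}. We need it at points of nondifferentiability too. We give a short proof that combines Minty's change of variables \cite{Minty} with a density argument of the kind used by Bates \cite{Bates}. The theorem in three variables, with the exponent $5/4$, is to our knowledge new.

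The arcs in Theorem \ref{sharp} follow the scheme of Whitney \cite{Whitney}, whose example was pointed out in this context by Semenov. Whitney's $C^2$ functions of three or more variables already lead to counterexamples for $n\geq4$. However, a connected set of critical points on which a $C^2$ function is not constant has dimension at least $2$. To reach $s_n$ we use very eccentric boxes, whose short sides change direction from one range of scales to the next.

Section \ref{prop} compares the radial Gauss Image maps of two bodies and reduces the dilation problem to convex functions. The Sard theorem is proved in Section \ref{sard}, and the arcs are built in Section \ref{arcs}. Section \ref{proofs} contains the proofs of the four theorems above. Section \ref{appl} gives applications, including the answer to Ford's question for the quadratic cost.

\section{Preliminaries}\label{prel}

We refer to \cite{Schneider} for convex geometry. For $K\in\kno$, the support function is $h_K(v)=\max\{x\cdot v:x\in K\}$ and the radial function is $\rho_K(u)=\max\{a:au\in K\}$. The polar body satisfies $h_{K^*}=1/\rho_K$. For $u,v\in\sn$,
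\begin{equation}\label{basic}
h_K(v)\geq\rho_K(u)\,u\cdot v,
\end{equation}
and \textit{the radial Gauss Image map} is defined by
\[
v\in\balpha_K(u)\iff\text{equality holds in \eqref{basic}}\iff u\in\balpha_{K^*}(v).
\]
We put $\balpha_K(\omega)=\bigcup_{u\in\omega}\balpha_K(u)$. The set of pairs $(u,v)$ giving equality is compact and projects onto both factors. Hence $\balpha_K$ takes closed sets to closed sets and Borel sets to analytic sets.

The body $K$ is strictly convex if and only if $h_K$ is differentiable away from the origin. In that case $\balpha_{K^*}(v)$ is the single point $\nabla h_K(v)/|\nabla h_K(v)|$. If $\partial K$ is also $C^1$, then $\balpha_K$ and $\balpha_{K^*}$ are mutually inverse homeomorphisms.

A \textit{submeasure} is a finite, monotone, countably subadditive set function $\lambda$ with $\lambda(\emps)=0$. Its domain is a $\sigma$-algebra of subsets of $\sn$ that contains the analytic sets, for instance the Lebesgue measurable sets. A finite Borel measure is identified with its completion, and so is a submeasure. The support $\spt\lambda$ is the set of points all of whose open neighborhoods have positive submeasure. The set function $\lambda(K,\cdot)$ is considered on Borel sets.

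We write $B$ for the closed unit ball and $\Lm^d$ for Lebesgue outer measure on $\R^d$. Hausdorff measures carry no normalizing constant. We use Vitali's covering lemma in the following form: a family of balls with bounded positive radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the family. Finally, with $d=n-1$, we use the chart
\[
\Phi:\R^d\to\sn,\qquad\Phi(x)=\frac{(x,1)}{|(x,1)|},
\]
which is bi-Lipschitz on bounded sets.

\section{Properties of the Radial Gauss Image Map}\label{prop}

Fix $K,L\in\kno$ and define two continuous functions on $\sn$ by
\[
f=\frac{h_K}{h_L},\qquad\varphi=\frac{\rho_K}{\rho_L}.
\]

\begin{lem}\label{compare}
If $v\in\balpha_K(u)$, then $f(v)\le\varphi(u)$, with equality if and only if $v\in\balpha_L(u)$. Moreover, for every $t\in\R$,
\begin{gather}
\balpha_L(\{\varphi>t\})\subset\{f>t\}\subset\balpha_K(\{\varphi>t\}),\label{above}\\
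\balpha_K(\{\varphi<t\})\subset\{f<t\}\subset\balpha_L(\{\varphi<t\}).\label{below}
\end{gather}
\end{lem}

\begin{proof}
If $v\in\balpha_K(u)$, then $f(v)/\varphi(u)=\rho_L(u)\,u\cdot v/h_L(v)$, and the first claim is \eqref{basic} for $L$. Exchanging the bodies, we get $f(v)\geq\varphi(u)$ whenever $v\in\balpha_L(u)$. The four inclusions follow, because every $v$ lies in $\balpha_K(u)$ for some $u$ and in $\balpha_L(u')$ for some $u'$.
\end{proof}

We will study $f$ on the compact set
\[
C(K,L)=\{v\in\sn:\balpha_{K^*}(v)\cap\balpha_{L^*}(v)\neq\emps\}.
\]
Locally this is a problem about two convex functions with common subgradients.

\begin{defi}\label{system}
A \textit{contact system} in $\R^d$ consists of a compact set $\Gamma\subset\R^d\times\R^d$, with projection $X$ onto the first factor, and two functions $\psi_1,\psi_2:X\to\R$ such that
\begin{equation}\label{subgrad}
\psi_k(y)\geq\psi_k(x)+p\cdot(y-x)\qquad\text{for }(x,p)\in\Gamma,\ y\in X,\ k=1,2.
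\end{equation}
\end{defi}

\begin{prop}\label{chart}
Suppose that $rB\subset K,L\subset RB$, and put $\kappa=R/r$ and $d=n-1$. There is a contact system in $\R^d$ with
\[
X=\Big\{x:|x|\le\frac1{4\kappa},\ \Phi(x)\in C(K,L)\Big\},\qquad\psi_1-\psi_2=\log f\circ\Phi.
\]
\end{prop}

\begin{proof}
Let $\psi_1(x)=\log h_K(x,1)+\kappa^2|x|^2$ and $\psi_2(x)=\log h_L(x,1)+\kappa^2|x|^2$. For $x\in X$ and $u=(u',u_n)\in\balpha_{K^*}(\Phi(x))\cap\balpha_{L^*}(\Phi(x))$, put
\[
q=\frac{u'}{u\cdot(x,1)},\qquad p=q+2\kappa^2x.
\]
Since $u\cdot(x,1)=h_K(x,1)/\rho_K(u)\geq1/\kappa$, we have $|q|\le\kappa$. The set $\Gamma$ of all pairs $(x,p)$ obtained in this way is a continuous image of a compact set. For $y\in X$,
\[
h_K(y,1)\geq\rho_K(u)\,u\cdot(y,1)=h_K(x,1)\big(1+q\cdot(y-x)\big),
\]
and $|q\cdot(y-x)|\le\frac12$. As $\log(1+s)\geq s-s^2$ for $|s|\le\frac12$, we get
\[
\log h_K(y,1)\geq\log h_K(x,1)+q\cdot(y-x)-\kappa^2|y-x|^2.
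\]
Adding $\kappa^2|y|^2$ to both sides gives \eqref{subgrad} for $\psi_1$. The same argument, with the same $q$, applies to $\psi_2$.
\end{proof}

\section{Convex Functions and Their Critical Values}\label{sard}

In this section we fix a contact system in $\R^d$ and put $g=\psi_1-\psi_2$. Our goal is the following result, with $s_{d+1}$ as in \eqref{sn}.

\begin{thm}\label{sardthm}
If $Y\subset X$ has $\sigma$-finite $\Hm^{s_{d+1}}$ measure, then $\Lm^1(g(Y))=0$.
\end{thm}

If $(x,p),(y,q)\in\Gamma$, then by \eqref{subgrad} both increments $\psi_k(y)-\psi_k(x)$ lie between $p\cdot(y-x)$ and $q\cdot(y-x)$. Therefore
\begin{equation}\label{key}
|g(y)-g(x)|\le(q-p)\cdot(y-x).
\end{equation}
We begin with the planar case.

\begin{prop}\label{plane}
If $d=2$, then $\Lm^1(g(X))=0$.
\end{prop}

\begin{proof}
Let $E=\{x+p:(x,p)\in\Gamma\}$, a compact subset of $\R^2$. The right side of \eqref{key} is at most $|(y+q)-(x+p)|^2$. Hence $F(x+p)=g(x)$ is a well defined function on $E$, with $F(E)=g(X)$ and
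\[
|F(z)-F(z')|\le|z-z'|^2.
\]
In particular, $F$ takes $\Hm^2$-null sets to $\Lm^1$-null sets. By Lebesgue's density theorem it is enough to consider the set $E'$ of points of $E$ at which $E$ has density one.

Fix an integer $k\geq1$. For $z\in E'$ choose $\delta_z\in(0,1]$ such that, for $0<\delta\le\delta_z$, every disc of radius $\delta/k$ centered in $z+\delta B$ meets $E$. Let $z'\in E$ with $0<\delta=|z'-z|\le\delta_z$. Divide the segment $[z,z']$ into $k$ equal parts and move each interior division point by at most $\delta/k$ into $E$. This gives a chain in $E$ from $z$ to $z'$ with $k$ steps of length at most $3\delta/k$. So $|F(z')-F(z)|\le9\delta^2/k$, and
\[
\Lm^1\big(F(E\cap(z+\delta_zB))\big)\le18\delta_z^2/k.
\]
Apply Vitali's lemma to the discs $z+\frac15\delta_zB$, which all lie in a fixed bounded set. We obtain $\Lm^1(F(E'))\le C/k$ with $C$ independent of $k$. Now let $k\to\infty$.
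\end{proof}

In the other dimensions we use covers on which the subgradient varies little.

\begin{lem}\label{cover}
Let $s>0$, $0<\eta<1$, and let $Y\subset X$ satisfy $\Hm^s(Y)<\infty$. There are a map $p:Y\to\R^d$ with $(x,p(x))\in\Gamma$, countably many nonempty sets $Y_i$ with union $Y$, and numbers $r_i\in(0,1]$ such that
\[
\diam Y_i\le r_i,\qquad\diam p(Y_i)\le\eta,\qquad\sum_ir_i^s\le\Hm^s(Y)+1.
\]
\end{lem}

\begin{proof}
Cover the projection of $\Gamma$ onto the second factor by closed cubes $R_1,\dots,R_m$ of diameter at most $\eta$. Let $X_j$ be the set of $x$ for which $j$ is the least index such that $(x,p)\in\Gamma$ for some $p\in R_j$, and let $p(x)$ be such a point $p$. Each $X_j$ is a difference of compact sets, and these sets partition $X$. So $\sum_j\Hm^s(Y\cap X_j)=\Hm^s(Y)$. Now cover each $Y\cap X_j$ by subsets of itself, with $\sum r_i^s\le\Hm^s(Y\cap X_j)+1/m$.
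\end{proof}

For the next two lemmas let $d=3$ and fix such a cover. Choose $x_i\in Y_i$, put $t_i=\eta r_i$, and let $P_i$ be the closed convex hull of $p(Y_i)$. Take a segment in $P_i$ of length $b_i=\diam P_i$, and let $b_i'\le b_i$ be the greatest distance from a point of $P_i$ to its line. If $P_i$ is a point, put $b_i'=0$. Define
\[
a_i=b_ib_i',\qquad Z_i=x_i+P_i+\sqrt{t_i}\,B.
\]
The set $P_i$ contains a triangle of area $a_i/2$. So $Z_i$ contains a prism over a translate of this triangle with height $2\sqrt{t_i}$, and
\begin{equation}\label{volume}
\Lm^3(Z_i)\geq a_i\sqrt{t_i}.
\end{equation}
The first lemma shows that $Y_i$ contributes few values when $a_i$ is small. The second, combined with \eqref{volume}, limits how often $a_i$ can be large.

\begin{lem}\label{thin}
We have $\Lm^1(g(Y_i))\le5r_i\sqrt{a_i}$.
\end{lem}

\begin{proof}
We drop the index $i$ from $r_i,b_i,b_i'$. If $b=0$, then $g$ is constant on $Y_i$ by \eqref{key}. Otherwise let $e$ be a unit vector along the chosen segment, and put
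\[
\zeta(x)=\Big(\frac xr+\frac{p(x)}b\Big)\cdot e,\qquad x\in Y_i.
\]
The values of $\zeta$ lie in an interval of length $2$. For $x,y\in Y_i$, the component of $p(y)-p(x)$ orthogonal to $e$ has length at most $2b'$. Hence \eqref{key} and the inequality $4\alpha\beta\le(\alpha+\beta)^2$ give
\[
|g(y)-g(x)|\le\frac{rb}4\big(\zeta(y)-\zeta(x)\big)^2+2rb'.
\]
Dividing the interval into $k$ equal parts, we get $\Lm^1(g(Y_i))\le rb/k+2krb'$. If $b'=0$, let $k\to\infty$. If $b'>0$, take an integer $k$ between $\sqrt{b/b'}$ and $2\sqrt{b/b'}$.
\end{proof}

\begin{lem}\label{disjoint}
If $Z_i\cap Z_j\neq\emps$, then $|g(x_i)-g(x_j)|\le\frac32(t_i+t_j)$.
\end{lem}

\begin{proof}
For $x\in Y_i$ and $y\in X$, two applications of \eqref{subgrad} give
\begin{align*}
\psi_k(y)&\geq\psi_k(x_i)+p(x_i)\cdot(x-x_i)+p(x)\cdot(y-x)\\
&=\psi_k(x_i)+p(x)\cdot(y-x_i)-(p(x)-p(x_i))\cdot(x-x_i).
\end{align*}
The last product is at most $t_i$. Passing to convex combinations and limits, we find
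\begin{equation}\label{approx}
\psi_k(y)\geq\psi_k(x_i)+q\cdot(y-x_i)-t_i\qquad\text{for }q\in P_i,\ y\in X,\ k=1,2.
\end{equation}
Suppose that $x_i+q+w=x_j+q'+w'$, where $q\in P_i$, $q'\in P_j$, $|w|^2\le t_i$ and $|w'|^2\le t_j$. Use \eqref{approx} for $\psi_1$ at $x_i$ with $y=x_j$, and for $\psi_2$ at $x_j$ with $y=x_i$. Adding the two inequalities gives
\begin{align*}
g(x_j)-g(x_i)&\geq(q-q')\cdot(x_j-x_i)-t_i-t_j\\
&=|x_j-x_i|^2+(w'-w)\cdot(x_j-x_i)-t_i-t_j\\
&\geq-\tfrac14|w'-w|^2-t_i-t_j\geq-\tfrac32(t_i+t_j).
\end{align*}
The claim follows by symmetry in $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sardthm}]
The case $d=2$ is Proposition \ref{plane}. Otherwise put $s=s_{d+1}$. We may assume that $\Hm^s(Y)<\infty$, and we take the cover from Lemma \ref{cover}. By \eqref{key},
\begin{equation}\label{osc}
\diam g(Y_i)\le\eta r_i.
\end{equation}
If $s=1$, this gives $\Lm^1(g(Y))\le\eta(\Hm^1(Y)+1)$, and we let $\eta\to0$.

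It remains to treat $d=3$ and $s=5/4$. Fix $M>0$, and call the index $i$ \textit{large} if $a_i>M\sqrt{t_i}$. By Lemma \ref{thin}, the indices that are not large satisfy
\[
\sum_i\Lm^1(g(Y_i))\le5\sqrt M\sum_ir_i(\eta r_i)^{1/4}\le5\sqrt M\,\eta^{1/4}\big(\Hm^{5/4}(Y)+1\big).
\]
For large $i$ consider the interval $I_i=[g(x_i)-2t_i,\,g(x_i)+2t_i]$, which contains $g(Y_i)$ by \eqref{osc}. Vitali's lemma gives a disjoint subfamily $(I_j)_{j\in J}$ whose fivefold enlargements cover all these intervals. By Lemma \ref{disjoint}, the sets $Z_j$ with $j\in J$ are disjoint. They lie in a ball whose volume $V$ depends only on $\Gamma$. Using \eqref{volume}, we obtain
\[
\Lm^1\Big(\bigcup_{i\text{ large}}g(Y_i)\Big)\le20\sum_{j\in J}t_j\le\frac{20}M\sum_{j\in J}a_j\sqrt{t_j}\le\frac{20V}M.
\]
Add the two estimates, let $\eta\to0$, and then let $M\to\infty$.
\end{proof}

\section{Whitney Arcs of Small Dimension}\label{arcs}

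We now show that the exponents in Theorem \ref{sardthm} cannot be raised. Inequalities between Hessians are meant in the sense of quadratic forms.

\begin{prop}\label{example}
Let $d\geq3$. There are an arc $D\subset\R^d$ of Hausdorff dimension at most $s_{d+1}$ and functions $\psi,g\in C^1(\R^d)\cap W^{2,1}_{\mathrm{loc}}(\R^d)$, with $g$ compactly supported, such that
\begin{enumerate}
\item $-\nabla^2\psi\le\nabla^2g\le\nabla^2\psi$ almost everywhere;
\item $g$ takes the values $0$ and $1$ at the two ends of $D$;
\item $g$ is constant in a neighborhood of each point of a dense subset of $D$, and so $\nabla g=0$ on $D$.
\end{enumerate}
\end{prop}

We first describe one step of the construction. Let $Q=[0,1]^d$, $a=(0,\frac12,\dots,\frac12)$ and $b=(1,\frac12,\dots,\frac12)$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $0$ near $a$ and to $1$ near $b$.

A \textit{pattern} consists of an integer $M\geq4$ and a choice of two \textit{active} coordinates. Put $m_k=M$ if $k$ is active and $m_k=3$ otherwise, and let
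\[
N=m_1\cdots m_d=3^{d-2}M^2,\qquad\sigma_k=\frac{2m_k}N.
\]
Since $N\geq3M^2$, we have $m_k\sigma_k<1$, and
\begin{equation}\label{shrink}
\sigma_k\le M^{-1}\ \text{ if $k$ is active},\qquad\sigma_k\le2M^{-2}\ \text{ otherwise}.
\end{equation}
For each $k$ choose $m_k$ disjoint closed intervals of length $\sigma_k$ in $(0,1)$. Their products are $N$ disjoint boxes $Q_1,\dots,Q_N$ in $\inter Q$, numbered in any order. Let $A_i$ be the affine map of $Q$ onto $Q_i$ whose linear part is the diagonal matrix with entries $\sigma_k$. Put $a_i=A_ia$, $b_i=A_ib$, $b_0=a$ and $a_{N+1}=b$.

\begin{lem}\label{step}
For each pattern there are disjoint polygonal arcs $\gamma_0,\dots,\gamma_N$ and a function $H\in C_c^\infty(\inter Q)$ with the following properties. The arc $\gamma_i$ joins $b_i$ to $a_{i+1}$ and, apart from its ends, lies in $\inter Q\setminus\bigcup_lQ_l$. Moreover,
\[
\chi+H=\frac{i-1+\chi\circ A_i^{-1}}N\ \text{ near }Q_i,\qquad\chi+H=\frac iN\ \text{ near }\gamma_i.
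\]
\end{lem}

\begin{proof}
The open set $\inter Q\setminus\bigcup_lQ_l$ is connected. Since $d\geq3$, it stays connected when finitely many polygonal arcs are removed. So the arcs can be chosen one after another.

Prescribe a function $G$ by the two displayed formulas near the sets $Q_i$ and $\gamma_i$, and by $G=\chi$ near $\R^d\setminus\inter Q$. These closed sets meet only at the ends of the arcs, and near each end the two prescriptions are the same constant. Hence $G$ is well defined and smooth on a neighborhood of their union. Multiply it by a cutoff function that is supported in this neighborhood and equals $1$ near the union. Then put $H=G-\chi$.
\end{proof}

Fix these choices for every pattern. Let $c(M)$ be a bound for $|H|$, $|\nabla H|$ and $\|\nabla^2H\|$ over the finitely many patterns with parameter $M$.

\begin{proof}[Proof of Proposition \ref{example}]
\textit{Step 1: the arc.} Take a sequence of patterns indexed by $j=0,1,\dots$, to be specified in Step 3. Let $M_j$ and $H_j$ belong to the $j$th pattern, and put $c_j=c(M_j)$. We will arrange that
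\begin{equation}\label{summable}
\sum_jc_j2^{-j}<\infty.
\end{equation}
The only \textit{cell} of generation $0$ is $Q$, and $A_Q$ is the identity. Let $R=A_R(Q)$ be a cell of generation $j$. Its \textit{children} are the boxes $A_R(Q_i)$, with affine maps $A_R\circ A_i$, and its \textit{links} are the arcs $A_R(\gamma_i)$. Both are formed with the $j$th pattern, and the children are the cells of generation $j+1$.

The union of the cells of generation $j$ is a product $E_{1,j}\times\dots\times E_{d,j}$. Here $E_{k,j}$ consists of $N_{k,j}$ disjoint intervals of length $\ell_{k,j}$, where $N_{k,j}$ and $\ell_{k,j}$ are the products of the numbers $m_k$ and $\sigma_k$ over the first $j$ patterns. Let $1/t_j$ be the number of these cells. The definition of $\sigma_k$ gives
\begin{equation}\label{balance}
\ell_{k,j}=2^jt_jN_{k,j}.
\end{equation}

Let $E=\bigcap_j(E_{1,j}\times\dots\times E_{d,j})$, and let $D$ be the union of $E$ and all the links. The diameters of the cells tend to zero, so the links are dense in $D$.

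To parametrize $D$, divide $[0,1]$ into $2N+1$ equal closed intervals. Map the odd-numbered ones homeomorphically onto the links of $Q$, in order, and reserve the even-numbered ones for its children. Repeat this inside every reserved interval. A point lying in reserved intervals of all generations is sent to the common point of the corresponding cells. Every reserved interval is mapped into its cell, so the map is continuous. The interior of that interval is mapped into the interior of the cell, and the links of a cell are disjoint and miss the interiors of its children, so the map is injective. Thus $D$ is an arc from $a$ to $b$.

\smallskip
\textit{Step 2: the functions.} Put
\[
g_j=t_j\sum_RH_j\circ A_R^{-1},\qquad g=\chi+\sum_{j\geq0}g_j,
\]
where $R$ runs over the cells of generation $j$. The terms of $g_j$ have disjoint supports. We have $|g_j|\le c_jt_j\le c_j2^{-j}$, and $|\partial_kg_j|\le c_jt_j/\ell_{k,j}\le c_j2^{-j}$ by \eqref{balance}. So $g$ is $C^1$ and compactly supported. For $\xi\in\R^d$,
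\begin{equation}\label{hessian}
|\xi\cdot\nabla^2g_j(x)\xi|\le\sum_{k=1}^dw_{k,j}(x_k)\,\xi_k^2,\qquad w_{k,j}=\frac{c_jt_j}{\ell_{k,j}^2}\mathbf 1_{E_{k,j}}.
\end{equation}
By \eqref{balance} again,
\[
\int_\R w_{k,j}=\frac{c_jt_jN_{k,j}}{\ell_{k,j}}=c_j2^{-j}.
\]
Hence the series for $g$ converges in $W^{2,1}$, and there are $C^1$ functions $\phi_k$ on $\R$ with locally absolutely continuous derivatives such that
\[
\phi_k''=\sup\|\nabla^2\chi\|+\sum_jw_{k,j}.
\]
By \eqref{hessian}, property (1) holds for $\psi(x)=\sum_k\phi_k(x_k)$. Property (2) holds because every $g_j$ vanishes on $\partial Q$.

Lemma \ref{step} and induction on $j$ show that, near a cell $R$ of generation $j$,
\[
\chi+g_0+\dots+g_j=\text{const}+t_j(\chi+H_j)\circ A_R^{-1}.
\]
This function is constant near each link of $R$. All later terms are supported in the union of the support of $g_{j+1}$ and the cells of generation $j+2$. That union is a compact set contained in the interiors of the cells of generation $j+1$, so it misses the links of $R$. Thus $g$ is constant near every link, which proves (3).

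\smallskip
\textit{Step 3: the choice of patterns.} We arrange the patterns in consecutive blocks, one for each $M=4,5,\dots$, and use the parameter $M$ throughout its block. Let $T$ be the number of cells when the block begins. Choose an integer $\nu=\nu_M$ with
\[
2^\nu\geq T,\qquad c(M+1)2^{-\nu}\le2^{-M}.
\]
The block will contain at least $\nu$ patterns. So the next block contributes at most $2^{1-M}$ to the sum in \eqref{summable}, and that sum is finite.

Suppose that $d=3$. The block has three phases, consisting of $4\nu$, $2\nu$ and $\nu$ patterns. In the $k$th phase the inactive coordinate is $k$. By \eqref{shrink}, at the generation $j$ where the $k$th phase ends we have the following bounds:
\[
\begin{array}{c|c|c}
k&N_{k,j}\le&\ell_{k,j}\le\\ \hline
1&T\,3^{4\nu}&(2M^{-2})^{4\nu}\\
2&T\,M^{4\nu}\,3^{2\nu}&M^{-4\nu}(2M^{-2})^{2\nu}\\
3&T\,M^{6\nu}\,3^{\nu}&M^{-6\nu}(2M^{-2})^{\nu}
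\end{array}
\]
The set $E$ lies in the product of these three sets $E_{k,j}$, each taken at its own generation. So $E$ is covered by at most $(CM^{10})^\nu$ cubes of side $(CM^{-8})^\nu$. Here and below $C$ depends only on $d$.

Suppose that $d\geq4$. The block consists of $2\nu$ patterns with active coordinates $1,2$, followed by $\nu$ patterns with active coordinates $3,4$. For $k\geq3$, at the end of the first phase,
\[
N_{k,j}\le T\,3^{2\nu},\qquad\ell_{k,j}\le(2M^{-2})^{2\nu}.
\]
For $k=1,2$, at the end of the second phase,
\[
N_{k,j}\le T\,M^{2\nu}3^\nu,\qquad\ell_{k,j}\le M^{-2\nu}(2M^{-2})^\nu.
\]
So $E$ is covered by at most $(CM^4)^\nu$ cubes of side $(CM^{-4})^\nu$.

Letting $M\to\infty$, we get $\Hm^s(E)=0$ for all $s>10/8$ in the first case, and for all $s>1$ in the second. The links are countably many polygonal arcs. Hence $D$ has Hausdorff dimension at most $s_{d+1}$.
\end{proof}

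\section{Proofs of the Main Theorems}\label{proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\Sigma=\{v:\balpha_{K^*}(v)\not\subset\balpha_{L^*}(v)\}$. By Lemma \ref{compare}, $v\in\Sigma$ if and only if $f(v)<\varphi(u)$ for some $u$ with $v\in\balpha_K(u)$. Therefore
\begin{equation}\label{exceptional}
\Sigma=\bigcup_{t\in\mathbb Q}\Big(\balpha_K(\{\varphi>t\})\setminus\{f>t\}\Big),
\end{equation}
and in particular $\Sigma$ is a Borel set. Suppose that $\lambda(K,\cdot)\le\lambda(L,\cdot)$. By \eqref{above},
\[
\lambda\big(\balpha_K(\{\varphi>t\})\big)\le\lambda\big(\balpha_L(\{\varphi>t\})\big)\le\lambda(\{f>t\}),
\]
while $\{f>t\}\subset\balpha_K(\{\varphi>t\})$. Strict monotonicity shows that each set in the union \eqref{exceptional} is null. So $\lambda(\Sigma)=0$.

Conversely, $\balpha_K(\omega)\setminus\balpha_L(\omega)\subset\Sigma$ for every $\omega$. Hence $\lambda(\Sigma)=0$ implies $\lambda(K,\cdot)\le\lambda(L,\cdot)$. The remaining assertions follow by exchanging $K$ and $L$.
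\end{proof}

\begin{rmk}
Finiteness cannot be weakened to $\sigma$-finiteness. Let $K=B$, and let $L$ be a $C^1$ strictly convex body for which the homeomorphism $\balpha_L$ moves some point $v$. If $\lambda$ is the counting measure on the two-sided orbit of $v$, then $\lambda(L,\cdot)=\lambda=\lambda(K,\cdot)$. However, $\balpha_{K^*}(v)\neq\balpha_{L^*}(v)$.
\end{rmk}

\begin{lem}\label{constant}
For any $K,L\in\kno$, the ratio $h_K/h_L$ is constant on every connected set $D\subset C(K,L)$ of $\sigma$-finite $\Hm^{s_n}$ measure.
\end{lem}

\begin{proof}
Finitely many rotated copies of the chart in Proposition \ref{chart} cover the sphere. Applying Theorem \ref{sardthm} in each of them, we see that $\log f(D)$ has measure zero. This set is an interval, so it is a point.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{connected}}]
The complement of $C(K,L)$ is open and is contained in $\Sigma$, so it is null by Theorem \ref{main}. Hence $\spt\lambda\subset C(K,L)$, and Lemma \ref{constant} applies.
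\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Let $d=n-1$. Take $\psi$ and $g$ from Proposition \ref{example}, and call the arc given there $D_0$. Note that $\nabla^2\psi\geq0$. Let $\zeta\in C_c^\infty(\R^d)$ satisfy $0\le\zeta\le1$ and equal $1$ near the support of $g$. With $\langle x\rangle=\sqrt{1+|x|^2}$, put
\[
U=\zeta\psi+A\langle x\rangle,\qquad V=(1+\eps g)U.
\]
Since $\psi$ is $C^1$, the difference $\nabla^2(\zeta\psi)-\zeta\nabla^2\psi$ is bounded and compactly supported. Also $\nabla^2\langle x\rangle\geq\langle x\rangle^{-3}I$. So for a large constant $A$ we have $U>0$ and
\[
\nabla^2U\geq\zeta\nabla^2\psi+\langle x\rangle^{-3}I\quad\text{almost everywhere}.
\]
Next,
\[
\nabla^2V-\nabla^2U=\eps\big(g\nabla^2U+U\nabla^2g+\nabla U\otimes\nabla g+\nabla g\otimes\nabla U\big).
\]
The bracket vanishes outside the support of $g$. On that support it is at least $-C\nabla^2U$ for some constant $C$, by the preceding inequality and Proposition \ref{example}(1). For small $\eps>0$ we get $V>0$ and $\nabla^2V\geq\frac12\nabla^2U$. Thus $U$ and $V$ are positive, $C^1$ and strictly convex, and both equal $A\langle x\rangle$ outside a compact set.

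For $v=(v',v_n)$ with $v_n>0$ define
\[
h_K(v)=v_nU(v'/v_n),\qquad h_L(v)=v_nV(v'/v_n),
\]
and for $v_n\le0$ let both functions equal $A|v|$. Both equal $A|v|$ near each nonzero point with $v_n=0$. So they are positively homogeneous, and on $\R^n\setminus\{0\}$ they are positive, $C^1$ and locally convex. By continuity they are convex on $\R^n$. Hence they are the support functions of strictly convex bodies $K,L\in\kno$. They are strictly convex along every line that misses the origin. So no boundary point has two unit normals, and the boundaries are $C^1$.

Let $D=\Phi(D_0)$. The ratio $h_L/h_K=1+\eps g(v'/v_n)$ takes different values at the two ends of $D$, and its gradient vanishes on $D$. Wherever this gradient vanishes, $\nabla h_L$ is a positive multiple of $\nabla h_K$, and so $\balpha_{K^*}=\balpha_{L^*}$. Theorem \ref{main} now gives (1). The dimension of $D$ is at most $s_n$ by construction, and at least $s_n$ by Lemma \ref{constant}.

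For (2), let $W$ be the union of all open spherical caps that meet $D$ and on which $h_L/h_K$ is constant. The set $W\cup D$ is connected, and $D\subset\overline W$ by Proposition \ref{example}(3). So $\overline W$ is connected. Let $\lambda$ have a $C^\infty$ density that is positive on the open set $W$ and zero elsewhere. Then $\spt\lambda=\overline W$, and $\balpha_{K^*}=\balpha_{L^*}$ on $W$. Theorem \ref{main} applies again.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sub}}]
(1) Let
\[
K=\conv\{\pm e_1,\pm e_2,\dots,\pm e_n\},\qquad L=\conv\{\pm2e_1,\pm e_2,\dots,\pm e_n\}.
\]
Let $\tau$ be the counting measure on $\{\pm e_1,\dots,\pm e_n\}$, and let $\sigma$ be the uniform probability measure on $\sn$. Then $\lambda(A)=\max\{\tau(A),\sigma(A)\}$ is a submeasure on the Lebesgue measurable sets, and its support is $\sn$.

Since $\balpha_{K^*}(\pm e_i)=\{\pm e_i\}$, we have $\tau(\balpha_K(\omega))=\tau(\omega)$. If $\tau(\omega)\geq1$, it follows that $\lambda(K,\omega)=\tau(\omega)$. If $\tau(\omega)=0$, then $\omega$ contains the direction of no vertex. In that case $\balpha_K(\omega)$ lies in finitely many great subspheres, and $\lambda(K,\omega)=0$. The same holds for $L$, so $\lambda(K,\cdot)=\lambda(L,\cdot)=\tau$.

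On the nonempty open set where $v_1<v_2<2v_1$ and $|v_i|<v_1$ for $i\geq3$, we have $\balpha_{K^*}(v)=\{e_2\}$ and $\balpha_{L^*}(v)=\{e_1\}$. So \eqref{symdiff} fails for $\omega=\{e_1\}$.

(2) Suppose that $\balpha_K(u)\cap\balpha_L(u)=\emps$. By Lemma \ref{compare} and compactness, there is $t<\varphi(u)$ such that $f<t$ on $\balpha_K(u)$. Then
\[
W=\{\varphi>t\}\setminus\balpha_{K^*}(\{f\geq t\})
\]
is an open neighborhood of $u$, and $\balpha_K(W)\subset\{f<t\}$. It is disjoint from $S=\{\varphi<t\}$. By \eqref{below},
\[
\balpha_K(W\cup S)\subset\{f<t\}\subset\balpha_L(S).
\]
Hence $\mu(W)+\mu(S)\le\mu(S)$, and $u\notin\spt\mu$. We have shown that $\spt\mu\subset C(K^*,L^*)$. Since $h_{K^*}/h_{L^*}=\rho_L/\rho_K$, Lemma \ref{constant} for the polar bodies finishes the proof.
\end{proof}

\begin{rmk}
The exponent in Theorem \ref{sub}(2) is also optimal for $n\geq4$. Take $K,L,D$ from Theorem \ref{sharp} and a finite measure $\mu$ with support $D$. The homeomorphisms $\balpha_{K^*}$ and $\balpha_{L^*}$ agree on $D$, so they push $\mu$ forward to the same measure $\lambda$. Then $\lambda(K^*,\cdot)=\lambda(L^*,\cdot)=\mu$, although $\rho_{K^*}/\rho_{L^*}$ is not constant on $D$.
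\end{rmk}

\section{Applications}\label{appl}

In the plane and in three-space we can now identify the measures for which uniqueness holds on the whole support.

\begin{cor}
Let $n\le3$, and let $\lambda$ be a nonzero finite Borel measure on $\sn$. The following are equivalent:
\begin{enumerate}
\item $h_K/h_L$ is constant on $\spt\lambda$ whenever $K,L\in\kno$ satisfy $\lambda(K,\cdot)=\lambda(L,\cdot)$;
\item $\spt\lambda$ is connected.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{connected} shows that (2) implies (1). If (2) fails, split $\spt\lambda$ into two disjoint nonempty compact sets. Take a smooth function $F$ on $\sn$ that equals $0$ near one of them and $1$ near the other. For small $\eps>0$, the function $1+\eps F$ is the restriction to $\sn$ of the support function of a body $L\in\kno$. On $\spt\lambda$ we have $\balpha_{L^*}(v)=\{v\}=\balpha_{B^*}(v)$. So $\lambda(L,\cdot)=\lambda(B,\cdot)$ by Theorem \ref{main}, and (1) fails.
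\end{proof}

Finally, we turn to the second open problem of \cite{Ford}, in the case of the quadratic cost. Let $\mu_0$ and $\mu_1$ be compactly supported probability measures on $\R^d$. By the Knott--Smith criterion \cite[Theorem 2.12]{Villani}, a coupling $\pi$ of $\mu_0$ and $\mu_1$ is optimal for the cost $|x-y|^2$ if and only if it is supported in the graph of the subdifferential of a lower semicontinuous convex function. Such a function is called a \textit{Brenier potential} of $\pi$.

\begin{cor}
Suppose that $\spt\mu_0$ is connected and has $\sigma$-finite $\Hm^{s_{d+1}}$ measure; the second condition is automatic for $d\le2$. Then any two Brenier potentials of an optimal coupling differ by a constant on $\spt\mu_0$. For every $d\geq3$, this conclusion fails for some pair $\mu_0,\mu_1$ such that $\spt\mu_0$ is an arc of Hausdorff dimension $s_{d+1}$.
\end{cor}

\begin{proof}
Two Brenier potentials form a contact system with $\Gamma=\spt\pi$ and $X=\spt\mu_0$. Their difference is continuous on $X$ by \eqref{key}. Its range on $X$ is therefore an interval, which has measure zero by Theorem \ref{sardthm}.

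For $d\geq3$, take $D$, $\psi$ and $g$ from Proposition \ref{example}. Let $\mu_0$ have support $D$, and let $\mu_1$ be its image under $\nabla\psi$. The functions $\psi$ and $\psi+g$ are convex and have the same gradient on $D$. So both are Brenier potentials of the coupling induced by $\nabla\psi$, and their difference is not constant on $D$. By the first part, the dimension of $D$ cannot be less than $s_{d+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aleks} A. D. Aleksandrov, \emph{Existence and uniqueness of a convex surface with a given integral curvature}, C. R. (Doklady) Acad. Sci. URSS \textbf{35} (1942), 131--134.

\bibitem{Bates} S. M. Bates, \emph{Toward a precise smoothness hypothesis in Sard's theorem}, Proc. Amer. Math. Soc. \textbf{117} (1993), 279--283.

\bibitem{Bertrand16} J. Bertrand, \emph{Prescription of Gauss curvature using optimal mass transport}, Geom. Dedicata \textbf{183} (2016), 81--99.

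\bibitem{Bertrand} J. Bertrand, \emph{On the Gauss image problem}, arXiv:2308.15810.

\bibitem{GIP} K. J. B\"or\"oczky, E. Lutwak, D. Yang, G. Zhang and Y. Zhao, \emph{The Gauss image problem}, Comm. Pure Appl. Math. \textbf{73} (2020), 1406--1452.

\bibitem{BKK} J. Bourgain, M. V. Korobkov and J. Kristensen, \emph{On the Morse--Sard property and level sets of Sobolev and BV functions}, Rev. Mat. Iberoam. \textbf{29} (2013), 1--23.

\bibitem{Ford} W. Ford, \emph{Quantitative uniqueness of Kantorovich potentials}, arXiv:2603.29595.

\bibitem{Landis} E. M. Landis, \emph{On functions representable as the difference of two convex functions}, Dokl. Akad. Nauk SSSR \textbf{80} (1951), 9--11.

\bibitem{Minty} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{Oliker} V. Oliker, \emph{Embedding $S^n$ into $\R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$}, Adv. Math. \textbf{213} (2007), 600--620.

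\bibitem{PZ} D. Pavlica and L. Zaj\'{\i}\v cek, \emph{Morse--Sard theorem for d.c. functions and mappings on $\R^2$}, Indiana Univ. Math. J. \textbf{55} (2006), 1195--1207.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Discrete} V. Semenov, \emph{The discrete Gauss image problem}, arXiv:2210.16974.

\bibitem{Semenov} V. Semenov, \emph{The uniqueness of the Gauss image measure}, arXiv:2305.01779, version of May 2023.

\bibitem{SHM} T. Staudt, S. Hundrieser and A. Munk, \emph{On the uniqueness of Kantorovich potentials}, arXiv:2201.08316.

\bibitem{Villani} C. Villani, \emph{Topics in Optimal Transportation}, American Mathematical Society, 2003.

\bibitem{Whitney} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. \textbf{1} (1935), 514--517.

\end{thebibliography}

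\end{document}
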